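# Beyond quasi-isomorphisms: Galois hypercohomology of crossed modules and the period–index condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovoi proved that a quasi-isomorphism of crossed modules induces a bijection on $\mathbf H^1$. For crossed modules of linear algebraic groups over a field $K$ of characteristic $0$, we weaken the hypothesis to bijectivity on $\pi_0,\pi_1,\pi_2$, and we determine the fields over which the conclusion still holds. Apart from factors of type $E_8$, they are the fields of cohomological dimension at most $2$ over whose finite extensions period equals index. With the same proviso, these are exactly the fields over which $H^1(K,G)$, for $G$ connected reductive, has a functorial group structure. We also prove, in any characteristic and with no assumption on cohomological dimension, that the abelianization map $\mathrm{ab}^1$ is surjective for all connected reductive groups if and only if period equals index over all finite separable extensions.

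## 1. Introduction

Unless stated otherwise, $K$ has characteristic $0$ and $\Gamma=\mathrm{Gal}(\bar K/K)$. A *$K$-crossed module* is a crossed module $M=(\alpha\colon F\to G)$ of linear algebraic $K$-groups, not necessarily connected or reductive. Its first hypercohomology set is $\mathbf H^1(K,M)$; the definition is recalled in §5.

### Known results

The main theorem of [B] (Theorem 3.3) says that a quasi-isomorphism, that is, a morphism bijective on $\ker\alpha$ and $\operatorname{coker}\alpha$, induces bijections on hypercohomology. See also Breen [Br] and Noohi [N].

For $G$ connected reductive, this identifies $\mathbf H^1(K,G^{\rm sc}\to G)$ with an abelian group $H^1_{\rm ab}(K,G)$, functorially in $G$. The morphism
$$\kappa_G\colon(1\to G)\longrightarrow(G^{\rm sc}\to G)$$
then induces $\mathrm{ab}^1\colon H^1(K,G)\to H^1_{\rm ab}(K,G)$. Although $\kappa_G$ is a quasi-isomorphism only when $G$ is a torus, the following is known.

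* The map $\mathrm{ab}^1$ is surjective over local fields and number fields, and bijective over $p$-adic fields ([B, 4.2.2–4.2.3], [B98]).
* It is bijective if $\operatorname{cd}K\le2$, period equals index over all finite extensions of $K$, and $G$ has no factor of type $E_8$. This is due to Colliot-Thélène–Gille–Parimala [CGP, Theorem 2.1] and Borovoi–Kunyavskiĭ [BK, §6].
* González-Avilés [GA] says that a field is *of Douai type* if the boundary map $H^1(K,G^{\rm ad})\to H^2(K,Z(G))$ is surjective for every simply connected semisimple $G$. He proves that $\mathrm{ab}^1$ is surjective over such fields. The condition is also the working hypothesis of Kang [Ka]. It holds for local and global fields, for the two-dimensional fields above, and for fields of virtual cohomological dimension at most $1$ [FSS, §4].
* Borovoi [B24] asked whether the sets $H^1(K,G)$ admit a functorial group structure. He showed that they do not when $K$ is a number field with a real place.

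### Results

For a field $K$ of any characteristic, consider the following condition.

> **(PI)** Over every finite separable extension of $K$, the index of every Brauer class equals its period.

For a crossed module $M=(F\to G)$ over $\mathbb C$, let $|M|=G(\mathbb C)\times_{F(\mathbb C)}EF(\mathbb C)$ be the homotopy quotient, and put $\pi_iM=\pi_i|M|$.

A morphism of $K$-crossed modules is a **2-equivalence** if it is bijective on $\pi_0$, $\pi_1$ and $\pi_2$. To make sense of this, we choose a model over a finitely generated subfield $K_0\subset K$ and an embedding $K_0\subset\mathbb C$. One such choice suffices. All the auxiliary groups in §4 are defined over $K_0$.

Quasi-isomorphisms and the morphisms $\kappa_G$ are 2-equivalences (§4). So is $(1\to G_1)\to(1\to G_2)$ whenever $G_1\to G_2$ is bijective on $\pi_0$ and $\pi_1$, for example $O_3\subset O_n$.

A linear algebraic group is *$E_8$-free* if the maximal semisimple quotient of its identity component has no geometric factor of type $E_8$. A crossed module is $E_8$-free if its cokernel is.

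**Theorem A.** *For a field $K$ of characteristic $0$, the following are equivalent.*

1. *$K$ satisfies (PI) and $\operatorname{cd}K\le 2$.*
2. *Every 2-equivalence of $E_8$-free $K$-crossed modules induces a bijection on $\mathbf H^1$.*
3. *The map $\mathrm{ab}^1$ is bijective for every $E_8$-free connected reductive $K$-group.*
4. *The sets $H^1(K,G)$, for $E_8$-free connected reductive $G$, admit group structures for which all $K$-homomorphisms induce group homomorphisms.*

*If "$E_8$-free" is deleted, then each of (2) and (3) is equivalent to (1) together with the condition that $H^1(L,E_8)=1$ for all finite $L/K$, where $E_8$ is the split group.*

For fields satisfying (1), the last condition is predicted by Serre's Conjecture II. Both conditions are known for $p$-adic fields and totally imaginary number fields [PR, Chapter 6], and for function fields of complex surfaces [dJ], [dJHS]. Over these fields, therefore, every 2-equivalence induces a bijection on $\mathbf H^1$.

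For surjectivity, neither cohomological dimension nor $E_8$ plays any role.

**Theorem B.** *For a field $K$ of characteristic $0$, the following are equivalent.*

1. *$K$ satisfies (PI).*
2. *Every 2-equivalence of $K$-crossed modules that is surjective on cokernels induces a surjection on $\mathbf H^1$.*
3. *The map $\mathrm{ab}^1$ is surjective for every connected reductive $K$-group.*
4. *The image of $\mathrm{ab}^1$ is a subgroup for every connected reductive $K$-group.*

The arithmetic input holds in any characteristic and one prime at a time. Let **(PI$_p$)** be the condition (PI) restricted to classes of period $p$.

**Theorem C.** *Let $K$ be any field, and let $G$ be a simply connected semisimple $K$-group with centre $Z$. If (PI$_p$) holds for every prime $p$ dividing the order of $Z$, then the boundary map in flat cohomology*
$$\delta_G\colon H^1(K,G^{\rm ad})\to H^2(K,Z)$$
*is surjective. A field is of Douai type if and only if it satisfies (PI).*

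### What is new

In Theorem A, the implications (1)⇒(3)⇒(4) are the known results quoted above. To my knowledge, the following are new:

* the invariance of $\mathbf H^1$ under arbitrary 2-equivalences;
* the determination of the fields admitting a functorial group structure;
* Theorems B and C, which remove the hypothesis on cohomological dimension from the known surjectivity theorems and give a necessary and sufficient condition.

In particular, $\mathbb Q_p((t))$ and $\mathbb C((x))((y))((z))$, which have cohomological dimension $3$, are of Douai type (§7).

Theorem A uses known cases of Serre's Conjecture II and proves no new ones. Theorems B and C do not use that conjecture.

Our results concern degree $1$ only. The 2-equivalence $(1\to SL_2)\to(1\to1)$ shows that Theorem A(2) has no analogue in degree $0$. The 2-equivalence $(1\to1)\to(1\to SU_2)$ over $\mathbb R$ shows that the cokernel hypothesis in Theorem B(2) is needed.

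## 2. Preliminaries

Besides [B, Theorem 3.3] and standard structure theory, we use the following results.

* **(R1)** (Merkurjev–Suslin; see [GS].) If a field $L$ contains a primitive $p$-th root of unity, then $\mathrm{Br}(L)[p]$ is generated by cyclic algebras of degree $p$.
* **(R2)** (Merkurjev–Suslin; see [Se, II.4.5].) A field of characteristic $0$ has cohomological dimension at most $2$ if and only if the reduced norm is surjective for all central simple algebras over all its finite extensions.
* **(R3)** ([CGP, Theorem 1.2], which collects work of Merkurjev–Suslin, Bayer-Fluckiger–Parimala, Gille and Chernousov.) If $K$ has characteristic $0$, satisfies (PI), and has $\operatorname{cd}K\le2$, then $H^1(K,G)=1$ for every $E_8$-free simply connected semisimple $G$.
* **(R4)** (Albert–Riehm–Scharlau; [KMRT, Theorem 3.1].) If $L/K$ is a separable quadratic field extension, then a central simple $L$-algebra with trivial corestriction in $\mathrm{Br}(K)$ has a unitary $L/K$-involution.

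**Lemma 2.1.** *(i) In any characteristic, (PI) holds if and only if (PI$_p$) holds for all $p$.*

*(ii) Let $\operatorname{char}K=0$. Suppose that for every finite $L/K$ and every prime $p$, the classes in $\mathrm{Br}(L)$ of index dividing $p$ are closed under addition. Then (PI) holds.*

*Proof.* (i) Assume all (PI$_p$), and let $\beta$ have period $n=pm$. Then $m\beta$ is split by a separable extension of degree $p$. Over that extension the period of $\beta$ divides $m$. By induction on $n$, the index of $\beta$ divides $pm$. The converse is trivial.

(ii) Let $\beta\in\mathrm{Br}(L)$ have period $p$. Its index is a power of $p$, so it is unchanged over $L(\mu_p)$. Over that field it divides $p$, by (R1) and the hypothesis. Now apply (i). ∎

## 3. Proof of Theorem C

In this section $K$ has any characteristic, centres are scheme-theoretic, and cohomology is fppf cohomology.

A central extension $1\to Z\to H\to H/Z\to1$ has a boundary map $\delta\colon H^1(K,H/Z)\to H^2(K,Z)$ with the following standard properties ([Gi, IV.4.2]; [Se, I.5.7] in the Galois case).

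* It is functorial in the extension, and its kernel is the image of $H^1(K,H)$.
* Twisting the extension by $x\in H^1(K,H/Z)$ translates the image of $\delta$ by $-\delta(x)$.
* If $Z\subset Z'\subset H$ with $Z'$ central, then $\delta(u\cdot x)=\delta(u)+\delta(x)$ for $u\in H^1(K,Z'/Z)$. This is functoriality for the multiplication $Z'\times H\to H$.

Say that a simply connected semisimple group $G$ *has property (D)* if $\delta_G$ is surjective. Property (D) is preserved by inner twisting and by products. By Shapiro's lemma, it is also preserved by Weil restriction along finite separable extensions.

The classical method of Kneser and Harder kills a class of $H^2(K,Z)$ in a maximal torus. We kill it only in the toric quotient of a reductive subgroup, and then use induction.

**Lemma 3.1.** *Let $G$ be simply connected semisimple with centre $Z$. Let $H\subset G$ be a connected reductive subgroup containing $Z$, whose derived group $S$ is simply connected and has property (D). If $c\in H^2(K,Z)$ maps to $0$ in $H^2(K,H/S)$, then $c\in\operatorname{im}\delta_G$.*

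*Proof.* Let $Z'$ be the centre of $H$. Then $H/Z'=S^{\rm ad}$, and the sequence $1\to Z(S)\to Z'\to H/S\to1$ is exact. Hence the image $c'\in H^2(K,Z')$ of $c$ comes from $H^2(K,Z(S))$. By (D) for $S$, the class $c'$ is the boundary of some $y\in H^1(K,H/Z')$.

The obstruction to lifting $y$ to $H^1(K,H/Z)$ is the image of $c'$ in $H^2(K,Z'/Z)$. It vanishes because $c'$ comes from $H^2(K,Z)$. Let $x$ be a lift.

Both $\delta(x)$ and $c$ map to $c'$. So $c-\delta(x)=\delta(u)$ for some $u\in H^1(K,Z'/Z)$, and $\delta(u\cdot x)=c$. The image of $u\cdot x$ in $H^1(K,G/Z)$ is the required class. ∎

Let $L$ be a quadratic étale $K$-algebra, possibly split, and let $U=\ker(N\colon R_{L/K}\mathbb G_m\to\mathbb G_m)$. By Hilbert's Theorem 90, $H^1(K,U)=K^\times/N(L^\times)$, a group killed by $2$. Likewise, for every étale $K$-algebra $E$,
$$H^2(E,U)=\ker\big(\mathrm{cor}\colon\mathrm{Br}(E\otimes L)\to\mathrm{Br}(E)\big).\tag{3.1}$$
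For $E$ of prime degree $p$, put
$$C_E=\ker\big(N_{E/K}\colon R_{E/K}U\to U\big).$$
This is a torus of dimension $p-1$. It contains $U[p]$, embedded diagonally.

**Lemma 3.2.** *Suppose that $K$ is infinite and satisfies (PI$_p$). Then every $c\in H^2(K,U[p])$ maps to $0$ in $H^2(K,C_E)$ for some étale algebra $E$ of degree $p$.*

*Proof.* Suppose first that $p=2$. Then $U[2]=\mu_2$, and $c\in\mathrm{Br}(K)[2]$ is split by a quadratic étale algebra $E'$. Write $\chi_L,\chi_E,\chi_{E'}$ for the $\{\pm1\}$-valued Galois characters of these algebras, and choose $E$ with $\chi_E=\chi_L\chi_{E'}$.

The Galois group acts on $X^*(C_E)\cong\mathbb Z$ by $\chi_E\chi_L=\chi_{E'}$. So $C_E$ is the norm-one torus of $E'$. By (3.1) for this torus, $H^2(K,C_E)$ embeds in $\mathrm{Br}(E')$. The image of $c$ is $c_{E'}=0$.

Now let $p$ be odd, and let $\beta$ be the image of $c$ in $H^2(K,U)$. We first find $E$ of degree $p$ with $\beta_E=0$. There are three cases.

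* If $\beta=0$, take $E=K^p$.
* If $\beta\neq0$ and $L$ is split, then $U\cong\mathbb G_m$. Take a separable splitting field of $\beta$ of degree $p$.
* Otherwise, by (3.1), (PI$_p$) and (R4), $\beta$ is the class of a division algebra $D$ of degree $p$ over $L$ with a unitary involution. The symmetric elements form a $K$-structure on the $L$-vector space $D$. As $K$ is infinite, some symmetric element $x$ has separable reduced characteristic polynomial. This polynomial has coefficients in $K$. So $E=K[x]$ is étale of degree $p$, and $E\otimes L=L[x]$ splits $D$. By (3.1), $\beta_E=0$.

The image of $c$ in $H^2(K,C_E)$ now dies in $H^2(K,R_{E/K}U)=H^2(E,U)$. It therefore comes from $H^1(K,U)$ and is killed by $2$. It is also killed by $p$, so it is zero. ∎

**Proposition 3.3.** *If $K$ satisfies (PI$_p$) for all $p\mid n$, then every $K$-form of $SL_n$ has property (D).*

*Proof.* We use induction on $n$, for all fields at once. The case $n=1$ is trivial. Write $n=pm$ with $p$ prime, and put $d=(-1)^{mp(p-1)/2}$.

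Up to inner twisting, the group is $SU(h)$, where $h$ is a hermitian form of rank $n$ and determinant $d$ over some quadratic étale algebra $L$. (Split $L$ gives $SL_n$.) Its centre is $U[n]$. If $K$ is finite, then $H^1(K,U)=H^2(K,U)=0$, so $H^2(K,U[n])=0$. We may therefore assume that $K$ is infinite.

Let $c\in H^2(K,U[n])$, and let $\bar c$ be its image under the $m$-th power map $U[n]\to U[p]$. By Lemma 3.2, choose $E$ of degree $p$ such that $\bar c$ dies in $H^2(K,C_E)$.

Since $K$ is infinite, we can write $E=K[x]/(P)$ with $P$ monic. Put $\lambda=P'(x)^{-1}$. In the basis $1,x,\dots,x^{p-1}$, the bilinear form $\mathrm{Tr}_{E/K}(\lambda vw)$ has determinant
$$N_{E/K}(\lambda)\operatorname{disc}(P)=(-1)^{p(p-1)/2}.$$
On $(E\otimes L)^m$ define hermitian forms
$$h_0(v,w)=\lambda\sum_{i=1}^m\bar v_iw_i,\qquad h_E=\mathrm{Tr}_{E\otimes L/L}\circ h_0 .$$
Then $h_E$ has rank $n$ and determinant $d$ over $L$. So $h_E$ is a twist of $h$ by a class in $H^1(K,SU(h))$. The image of such a class in the adjoint group has boundary zero. Hence $\delta_{SU(h)}$ and $\delta_{SU(h_E)}$ have the *same* image in $H^2(K,U[n])$, and it suffices to show that $c\in\operatorname{im}\delta_{SU(h_E)}$.

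Consider the subgroup
$$H=\{g\in R_{E/K}U(h_0): N_{E/K}(\det g)=1\}\subset SU(h_E).$$
Over $\bar K$ it is the block diagonal subgroup $GL_m^{\,p}\cap SL_n$. So it is connected reductive and contains $U[n]$.

Its derived group is $S=R_{E/K}SU(h_0)$. This has property (D) by induction, because the hypotheses pass to finite separable extensions. The determinant identifies $H/S$ with $C_E$, and the map $U[n]\to C_E$ is $z\mapsto z^m$. Thus $c$ dies in $H^2(K,H/S)$, and Lemma 3.1 applies. ∎

*Proof of Theorem C.* The group $G$ is a product of Weil restrictions of absolutely almost simple groups along separable extensions. So we may assume that $G$ is absolutely almost simple and, after inner twisting, quasi-split. By Proposition 3.3, we may assume that it is not of type $A$.

We use a Levi subgroup that also appears in [GQ]. Let $I$ be the set of simple roots whose fundamental weights do not lie in the root lattice. This set is Galois-stable, so it defines a standard Levi $K$-subgroup $H$. Its derived group $S$ is simply connected.

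The character group of $H/S$ is spanned by the fundamental weights indexed by the complement of $I$. These lie in the root lattice, so they are trivial on $Z$. Hence $Z\to H/S$ is trivial. In Bourbaki's numbering we have:

| Type of $G$ | $I$ | Geometric factors of $S$ |
|---|---|---|
| $B_n$ | $n$ | $A_1$ |
| $C_n$ | odd $i$ | copies of $A_1$ |
| $D_n$ | odd $i\le n-2$, and $n-1,n$ | copies of $A_1$, and one $A_3$ if $n$ is odd |
| $E_6$ | $1,3,5,6$ | two copies of $A_2$ |
| $E_7$ | $2,5,7$ | three copies of $A_1$ |
| $E_8,F_4,G_2$ | empty | none |

In each case the primes dividing the order of $Z(S)$ divide the order of $Z$. So $S$ has property (D) by Proposition 3.3, and $G$ has property (D) by Lemma 3.1.

In particular, (PI) implies Douai type. Conversely, property (D) for $R_{L/K}SL_p$ says that every class in $\mathrm{Br}(L)[p]$ is represented by an algebra of degree $p$. So Douai type implies (PI), by Lemma 2.1(i). ∎

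**Corollary 3.4.** *Over a field of any characteristic, the flat abelianization map $\mathrm{ab}^1$ of [GA] is surjective for all connected reductive groups if and only if (PI) holds.*

*Proof.* Douai type implies surjectivity, by [GA, Theorem 1.1 and Corollary 3.8]. For the converse, note that $\mathrm{ab}^1$ for $R_{L/K}PGL_p$ is the boundary map of $R_{L/K}SL_p$. ∎

## 4. The structure of 2-equivalences

From now on $\operatorname{char}K=0$. Homotopy groups and classifying spaces of algebraic groups refer to their complex points.

Let $M=(F\to G)$ have kernel $A$ and cokernel $Q$. The space $|M|$ is the homotopy fibre of $BF\to BG$. It also fibres over $Q$ with fibre $BA$. Since $\pi_2$ of a Lie group vanishes, $\pi_1A$ injects into $\pi_1F$, and these fibrations give
$$\pi_0M=\pi_0Q,\qquad 1\to\pi_0A\to\pi_1M\to\pi_1Q\to1,\qquad \pi_2M=\pi_1A\subset\pi_1F.\tag{4.1}$$
In particular, quasi-isomorphisms are 2-equivalences.

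Let $\varepsilon\colon M_1\to M_2$ be a morphism, where $M_i=(\alpha_i\colon F_i\to G_i)$ has kernel $A_i$ and cokernel $Q_i$. Put
$$D=G_1\times_{G_2}F_2,\qquad u=(\alpha_1,\varepsilon)\colon F_1\to D.$$
The group $G_1$ acts on $D$, by conjugation on the first factor and through $\varepsilon$ on the second. The group $D$ acts on $F_1$ through $G_1$. These actions make $(D\to G_1)$ and $(F_1\to D)$ crossed modules.

Put $V=\ker u$ and $N=\operatorname{coker}u$. Then $\varepsilon$ factors as
$$M_1\longrightarrow(F_1/V\to G_1)\longrightarrow(D\to G_1)\longrightarrow M_2.\tag{4.2}$$

**Lemma 4.1.** *Suppose that $\varepsilon$ is surjective on cokernels.*

1. *The last arrow of (4.2) is a quasi-isomorphism.*
2. *$\varepsilon$ is a 2-equivalence if and only if $V$ is unipotent and $N$ is connected and simply connected.*
3. *If $M_1$ is $E_8$-free, then so is $N$.*

*Proof.* (1) The kernel of $D\to G_1$ is $A_2$. Its cokernel is the image of $G_1$ in $Q_2$, which is $Q_2$.

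(2) Put $X=(F_1\to D)$. The composite $BF_1\to BD\to BG_1$ gives a fibre sequence $|X|\to|M_1|\to|D\to G_1|$. By (1), we obtain an exact sequence
$$1\to\pi_2X\to\pi_2M_1\to\pi_2M_2\to\pi_1X\to\cdots\to\pi_0X\to\pi_0M_1\to\pi_0M_2\to1 .$$
It is exact on the left because $\pi_2X$ and $\pi_2M_1$ are subgroups of $\pi_1F_1$. It is exact on the right by hypothesis.

So $\varepsilon$ is a 2-equivalence if and only if $\pi_iX=1$ for $i\le2$. By (4.1), this means that $V$ and $N$ are both connected and simply connected. For the commutative group $V$, this means that $V$ is unipotent.

(3) The projection $N\to Q_1$ has normal image $\ker(Q_1\to Q_2)$. Its kernel is a quotient of the commutative group $A_2$. ∎

For $\kappa_G$ we have $V=1$ and $N=G^{\rm sc}$. So $\kappa_G$ is a 2-equivalence, and it is surjective on cokernels.

We next reduce arbitrary 2-equivalences to those that are surjective on cokernels. In the rest of this section, reductive groups may be disconnected.

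**Lemma 4.2.** *Let $F$ be reductive and let $A\subset F$ be central. If a connected group $C$ acts on $F$ by automorphisms, preserving $A$ and acting trivially on $F/A$, then $C$ acts trivially on $F$.*

*Proof.* Work over $\bar K$. For $c\in C$, the map $\chi_c(f)={}^cf\,f^{-1}$ is a homomorphism $F\to A$.

If $f$ has finite order $n$, then $c\mapsto\chi_c(f)$ maps $C$ to the finite group $A[n]$, so it is trivial. Elements of finite order are dense in $F^0$, so each $\chi_c$ kills $F^0$. Hence every $\chi_c(f)$ lies in the finite group $A[e]$, where $e=[F:F^0]$. Connectedness of $C$ again gives $\chi_c(f)=1$. ∎

**Proposition 4.3.** *For every 2-equivalence $\varepsilon\colon M_1\to M_2$ there are 2-equivalences*
$$j\colon M_2\to\overline M,\qquad r\colon M'\to M_1,\qquad q\colon M'\to\overline M,$$
*all surjective on cokernels, and a morphism $i\colon M_1\to M'$ such that $ri=\mathrm{id}$ and $qi=j\varepsilon$. If $M_1$ and $M_2$ are $E_8$-free, then so are $M'$ and $\overline M$.*

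*Proof.* **Step 1: construction of $\overline M$.** Let $F_2^u$ and $G_2^u$ be the unipotent radicals, and put $\bar F=F_2/F_2^u$ and $\bar G=G_2/G_2^u$.

The group $\alpha_2(F_2^u)$ is the unipotent radical of the normal subgroup $\alpha_2(F_2)$ of $G_2$. So it equals $\alpha_2(F_2)\cap G_2^u$. Hence $\alpha_2$ induces $\bar\alpha\colon\bar F\to\bar G$. Its kernel is the image of $A_2$, and is therefore central.

By Lemma 4.2, $G_2^u$ acts trivially on $\bar F$. So $\overline M=(\bar F\to\bar G)$ is a crossed module. The quotient map $j$ is surjective on cokernels. It is a 2-equivalence because complex unipotent groups are contractible. Put $\bar\varepsilon=j\varepsilon$ and $\bar Q=\operatorname{coker}\bar\alpha$.

**Step 2: construction of $M'$.** Let $S_0$ be the product of those geometric almost simple normal subgroups of $\bar G^0$ that are not contained in $\bar\alpha(\bar F)$. It is a normal $K$-subgroup of $\bar G$, and it maps onto the derived group of $\bar Q^0$.

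The intersection $S_0\cap\bar\alpha(\bar F)$ is finite. Both subgroups are normal and $S_0$ is connected, so they commute. By Lemma 4.2, $S_0$ acts trivially on $\bar F$.

Let $\rho\colon S\to S_0$ be the simply connected cover. Conjugation lifts uniquely to $S$. So $G_1$ acts on $S$ through $\bar\varepsilon$, and $\alpha_1(F_1)$ acts trivially. Therefore
$$M'=(F_1\to S\rtimes G_1),\qquad f\mapsto(1,\alpha_1(f)),$$
is a crossed module, with $S$ acting trivially on $F_1$.

Let $i$ and $r$ be the obvious inclusion and projection. Define $q$ to be $\bar\varepsilon$ on $F_1$, and put $q(s,g)=\rho(s)\bar\varepsilon(g)$. This is a morphism of crossed modules because $S_0$ acts trivially on $\bar F$. Clearly $ri=\mathrm{id}$ and $qi=\bar\varepsilon$.

We have $|M'|=S(\mathbb C)\times|M_1|$, and $S(\mathbb C)$ is 2-connected. So $i$ is a 2-equivalence, and hence so are $r$ and $q$. The cokernel of $M'$ is $S\rtimes Q_1$. This gives the assertion about $E_8$ and the surjectivity of $r$ on cokernels.

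**Step 3: $q$ is surjective on cokernels.** Let $T$ be the torus $\bar Q^0/(\bar Q^0)^{\rm der}$. By (4.1), the composite
$$\pi_1M_1\to\pi_1\overline M\to\pi_1\bar Q\to\pi_1T$$
is surjective. It factors through $\pi_1Q_1$, so the image of $Q_1^0$ in $T$ cannot be a proper subtorus. Thus the image of $S\rtimes Q_1$ contains $\bar Q^0$. It also meets every component of $\bar Q$, since $\pi_0Q_1\cong\pi_0\bar Q$. ∎

## 5. Lifting cocycles

We recall the definition in [B, 2.7]. All cochains are continuous and take values in $\bar K$-points.

For a map $\psi\colon\Gamma\to G$, let $\theta_\sigma$ be the $\sigma$-semilinear automorphism $f\mapsto{}^{\psi(\sigma)}({}^\sigma f)$ of $F$. A cocycle of $(\alpha\colon F\to G)$ is a pair $(h\colon\Gamma^2\to F,\ \psi\colon\Gamma\to G)$ such that
$$\psi(\sigma\tau)=\alpha(h(\sigma,\tau))\,\psi(\sigma)\,{}^\sigma\psi(\tau),\tag{5.1}$$
$$h(\sigma,\tau\upsilon)\,\theta_\sigma(h(\tau,\upsilon))=h(\sigma\tau,\upsilon)\,h(\sigma,\tau).\tag{5.2}$$
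Equation (5.1) implies
$$\theta_{\sigma\tau}=\operatorname{int}(h(\sigma,\tau))\circ\theta_\sigma\theta_\tau.\tag{5.3}$$
A pair $(a\colon\Gamma\to F,\ g\in G)$ acts by $(h,\psi)*(a,g)=(h',\psi')$, where
$$\begin{aligned}\psi'(\sigma)&=g^{-1}\alpha(a(\sigma))\,\psi(\sigma)\,{}^\sigma g,\\ h'(\sigma,\tau)&={}^{g^{-1}}\big[a(\sigma\tau)\,h(\sigma,\tau)\,\theta_\sigma(a(\tau))^{-1}a(\sigma)^{-1}\big].\end{aligned}\tag{5.4}$$
The set of orbits is $\mathbf H^1(K,F\to G)$.

We will use the fact that a $\bar K$-vector space with a continuous semilinear $\Gamma$-action has no cohomology in positive degrees.

**Lemma 5.1.** *If $V\subset\ker\alpha$ is a $G$-stable unipotent $K$-subgroup, then $\mathbf H^1(K,F\to G)\to\mathbf H^1(K,F/V\to G)$ is bijective.*

*Proof.* The group $V$ is a central vector group. So for any cocycle of $(F/V\to G)$, the maps $\theta_\sigma$ define a continuous semilinear action on $V$.

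Given such a cocycle, lift its first component to an $F$-valued cochain $h$. Then (5.1) and (5.3) hold. The ratio of the two sides of (5.2) is the usual Eilenberg–Mac Lane obstruction, a $V$-valued 3-cocycle (compare [B, 2.17]). It is a coboundary. So multiplying $h$ by a suitable $V$-valued cochain gives (5.2). This proves surjectivity.

Suppose that two cocycles have equivalent images. After lifting the equivalence, we may assume that the images are equal. The cocycles are then $(h,\psi)$ and $(zh,\psi)$, where $z$ is a $V$-valued 2-cocycle. Since $z$ is a coboundary, they are equivalent by (5.4). ∎

The pinning argument in the next proof goes back to Douai; see [B93, §3]. The idea of deducing surjectivity from the neutrality of non-abelian 2-cocycles is used in [BK] and [GA].

**Lemma 5.2.** *Let $(F\to G)$ be a $K$-crossed module, and let $F'\subset F$ be a $G$-stable $K$-subgroup such that $N=F/F'$ is connected and simply connected. Consider the map*
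$$\mathbf H^1(K,F'\to G)\to\mathbf H^1(K,F\to G).$$

1. *If $K$ satisfies (PI), this map is surjective.*
2. *If $H^1(K,N')=1$ for every $K$-form $N'$ of $N$, this map is injective.*

*Proof.* A bar denotes reduction modulo $F'$.

(1) The group $N$ is an extension of a simply connected semisimple group by a unipotent group. The unipotent radical and the terms of its derived series are $G$-stable. Working one step at a time, we may therefore assume that $N$ is either a vector group or simply connected semisimple.

Let $(h,\psi)$ be a cocycle of $(F\to G)$. We must find an equivalent cocycle with $\bar h=1$.

If $N$ is a vector group, then $\bar h$ is a 2-cocycle for the semilinear action $\theta$. It is a coboundary, and (5.4) gives the result.

Let $N$ be semisimple, and fix a pinning of $N_{\bar K}$. Its image under $\theta_\sigma$ is a pinning that depends locally constantly on $\sigma$. Inner automorphisms act simply transitively on pinnings. So after acting by a suitable $(a,1)$, we may assume that every $\theta_\sigma$ preserves the pinning.

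By (5.3), $\operatorname{int}(\bar h(\sigma,\tau))$ then preserves the pinning, so $\bar h$ is central. Hence $\theta$ is a continuous semilinear action on $N_{\bar K}$, and it defines a $K$-form $N'$. By (5.2), $\bar h\in Z^2(K,Z(N'))$.

By Theorem C applied to $N'$, there is a cochain $\bar a\colon\Gamma\to N$ with
$$\bar a(\sigma)\,\theta_\sigma(\bar a(\tau))\,\bar a(\sigma\tau)^{-1}=\bar h(\sigma,\tau).$$
Theorem C gives this equation up to a central coboundary, which we absorb into $\bar a$. Lift $\bar a$ to $a\colon\Gamma\to F$. By (5.4), the first component of $(h,\psi)*(a,1)$ takes values in $F'$.

(2) Let $(h,\psi)$ and $(h',\psi')=(h,\psi)*(a,g)$ be cocycles of $(F'\to G)$, where $a$ takes values in $F$. Acting on $(h',\psi')$ by $(1,g^{-1})$, we may assume that $g=1$.

Since $\bar h=1$, the maps $\theta_\sigma$ define a $K$-form $N'$ of $N$. Since also $\bar h'=1$, equation (5.4) shows that $\bar a\in Z^1(K,N')$. By hypothesis there is $b\in F(\bar K)$ such that
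$$a_1(\sigma):=b\,a(\sigma)\,\theta_\sigma(b)^{-1}\in F'\quad\text{for all }\sigma.$$

We compute $(h,\psi)*(a_1,\alpha(b))$. Since $\alpha(\theta_\sigma(b))=\psi(\sigma)\,{}^\sigma\alpha(b)\,\psi(\sigma)^{-1}$, its second component is $\alpha(a(\sigma))\psi(\sigma)=\psi'(\sigma)$. Its first component is
$$a(\sigma\tau)\cdot\big[\theta_{\sigma\tau}(b)^{-1}\,h(\sigma,\tau)\,\theta_\sigma\theta_\tau(b)\big]\cdot\theta_\sigma(a(\tau))^{-1}a(\sigma)^{-1}.$$
By (5.3), the bracket equals $h(\sigma,\tau)$, so this is $h'(\sigma,\tau)$. Thus the two cocycles are equivalent in $(F'\to G)$. ∎

**Proposition 5.3.** *Let $\varepsilon$ be a 2-equivalence that is surjective on cokernels, and let $N$ be as in Lemma 4.1. If $K$ satisfies (PI), then $\varepsilon_*$ is surjective on $\mathbf H^1$. If moreover every $K$-form of $N$ has trivial $H^1$, then $\varepsilon_*$ is bijective.*

*Proof.* By Lemma 4.1, we may apply Lemma 5.1, Lemma 5.2 and [B, Theorem 3.3] respectively to the three arrows of (4.2). ∎

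## 6. Proofs of Theorems A and B

*Proof of Theorem B.* The implication (1)⇒(2) is Proposition 5.3. Applying (2) to $\kappa_G$ gives (3), and (3)⇒(4) is trivial.

Assume (4). For $G=R_{L/K}PGL_p$, the map $\mathrm{ab}^1$ is, up to sign, the boundary map $H^1(L,PGL_p)\to\mathrm{Br}(L)[p]$ ([B, 2.9(4)]). Its image is the set of classes of index dividing $p$. So Lemma 2.1(ii) gives (1). ∎

*Proof of Theorem A.* **(1)⇒(2).** Unipotent groups have trivial $H^1$ in characteristic $0$. So by (R3), every connected, simply connected, $E_8$-free linear $K$-group has trivial $H^1$.

Let $\varepsilon$ be a 2-equivalence of $E_8$-free crossed modules, and take $i,j,q,r$ as in Proposition 4.3. By Lemma 4.1(3) and Proposition 5.3, the maps $j_*$, $q_*$ and $r_*$ are bijective. Then $i_*=r_*^{-1}$ is bijective, and so is $\varepsilon_*=j_*^{-1}q_*i_*$.

**(2)⇒(3).** Apply (2) to $\kappa_G$.

**(3)⇒(4).** Transport the group structure of $H^1_{\rm ab}(K,G)$ along $\mathrm{ab}^1$. Both are functorial in $G$ ([B, 4.1–4.2], [B98]).

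**(4)⇒(1).** Let $L/K$ be finite. Since $H^1(L,G)=H^1(K,R_{L/K}G)$ functorially, (4) also holds over $L$. Functoriality for $1\to G$ shows that the identity element is the trivial class. Functoriality for the projections shows that $H^1(L,G_1\times G_2)$ carries the product group structure.

*Period equals index.* The tensor product $PGL_p\times PGL_p\to PGL_{p^2}$ induces a group homomorphism $t$ on $H^1$. Write $A_x$ for the algebra of degree $p$ corresponding to $x\in H^1(L,PGL_p)$. Then $t(x,y)$ corresponds to $A_x\otimes A_y$. In particular $t(1,y)=t(y,1)$, so
$$t(x,y)=t(x,1)\,t(1,y)=t(x,1)\,t(y,1)=t(xy,1).$$
Thus $A_x\otimes A_y\cong M_p(A_{xy})$. So the classes of index dividing $p$ are closed under addition, and Lemma 2.1(ii) gives (PI).

*Cohomological dimension.* Let $G=SL_n\rtimes PGL_n$, with $PGL_n$ acting by conjugation. This is a connected semisimple group whose factors have type $A$. The group homomorphism $H^1(L,G)\to H^1(L,PGL_n)$ has trivial kernel because $H^1(L,SL_n)=1$. It is therefore injective.

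Let $A$ be a central simple $L$-algebra of degree $n$. Twist by its cocycle, viewed in $G$ through the section $PGL_n\to G$. The twisting bijections show that
$$H^1(L,SL_1(A)\rtimes PGL_1(A))\to H^1(L,PGL_1(A))$$
is injective. So every class in $H^1(L,SL_1(A))$ becomes trivial in the semidirect product.

On the other hand, the projection of the semidirect product onto $PGL_1(A)$ is surjective on $L$-points. By the exact cohomology sequence, the map $H^1(L,SL_1(A))\to H^1(L,SL_1(A)\rtimes PGL_1(A))$ has trivial kernel. Hence
$$L^\times/\mathrm{Nrd}(A^\times)=H^1(L,SL_1(A))=1.$$
By (R2), $\operatorname{cd}K\le2$.

**The statement including $E_8$.** Assume (1), and assume that $H^1(L,E_8)=1$ for all finite $L/K$. Since $E_8$ is its own automorphism group, every group of type $E_8$ over such an $L$ is split. By (R3) and Shapiro's lemma, every simply connected semisimple $K$-group then has trivial $H^1$. So the proofs of (1)⇒(2)⇒(3) apply without restriction.

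Conversely, the unrestricted form of (3) implies (1), as shown above. It also gives $H^1(L,E_8)=1$, because $H^1_{\rm ab}(K,R_{L/K}E_8)=0$. ∎

## 7. Fields of Douai type of cohomological dimension three

**Corollary 7.1.** *Let $k$ be a $p$-adic field or $\mathbb C((x))((y))$, and let $K=k((t))$, so that $\operatorname{cd}K=3$. Then $K$ is of Douai type, and $\mathrm{ab}^1$ is surjective for every connected reductive $K$-group. However, the sets $H^1(K,G)$ admit no functorial group structure.*

*Proof.* By Theorems A, B and C, it suffices to check (PI$_\ell$) for each prime $\ell$. We recall the standard argument. Every finite extension of $K$ has the same form as $K$, so we need only consider classes over $K$.

The field $k$ has extensions of degree $\ell$, and each of them splits $\mathrm{Br}(k)[\ell]$. For $p$-adic $k$ this is local class field theory. For $k=\mathbb C((x))((y))$, the absolute Galois group is $\widehat{\mathbb Z}^2$. The group $H^2(\widehat{\mathbb Z}^2,\mathbb Z/\ell)$ is generated by the cup product of any two independent characters, so it dies on every subgroup of index $\ell$.

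By Witt's theorem, every class in $\mathrm{Br}(K)[\ell]$ has the form $\beta+(\chi,t)$, with $\beta\in\mathrm{Br}(k)[\ell]$ and $\chi\in H^1(k,\mathbb Z/\ell)$. Choose an extension $k'/k$ of degree $\ell$ that kills $\chi$. It also kills $\beta$, so $k'((t))$ splits the class. ∎
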